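\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sC}{\mathcal C}

\title{A lower bound for dilatations from the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives lower bounds for the normalized dilatation $\lambda^{|\chi|}$ on a fibered face that do not depend on the singularities of the invariant foliations. The golden ratio conjecture predicts the bound $\mu^4\approx6.854$ for the faces that produce small dilatations on closed surfaces, while the known results for fully punctured maps yield $\mu^{4/3}\approx1.9$. We prove the bound $6.2$ under a condition on the Newton polytope of the Alexander polynomial near one edge, and the sharp bound $\mu^4$ under a stronger form of the condition. The proof attaches a family of Blaschke products to the edge. The conjecture itself remains open.
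\end{abstract}

\maketitle

\section{Introduction}

In this paper we bound from below the dilatations of the monodromies of a fibered hyperbolic $3$--manifold. Let $\delta_g$ be the least dilatation of a pseudo-Anosov map of the closed orientable surface of genus $g$. Penner \cite{Pen} proved that $\log\delta_g\asymp1/g$. Hironaka and Kin \cite{HK} found braids $\sigma_{g-1,g+1}$ whose lifts show that $\delta_g^{\,g}<2+\sqrt3$, and Tsang and Zeng \cite{TZ} proved that these are optimal among braids for large $g$. For general mapping classes, Hironaka \cite{Hir}, Aaber and Dunfield \cite{AD}, and Kin and Takasawa \cite{KT13} showed that
\[
\limsup_{g\to\infty}\delta_g^{\,g}\le\mu^2\approx2.618,\qquad \mu=\tfrac{1+\sqrt5}{2}.
\]
The \emph{golden ratio conjecture} \cite[Question 1.12]{Hir} states that $\delta_g^{\,g}$ converges to $\mu^2$.

Throughout, $M$ is an orientable hyperbolic $3$--manifold of finite volume, closed or cusped, with $b_1(M)\ge2$, and $\sC\subset H^1(M;\R)$ is the open cone over a fibered face. A primitive integral class $\xi\in\sC$ has a fiber $S_\xi$ and a pseudo-Anosov monodromy with dilatation $\lambda(\xi)$. Its \emph{normalized dilatation} is
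\[
L(\xi)=\lambda(\xi)^{|\chi(S_\xi)|}.
\]
The finiteness theorem of Farb, Leininger and Margalit \cite{FLM} turns the conjecture into a statement about such cones: if $\sC$ contains fibers of large genus $g$ with $o(g)$ punctures, then one expects $L\ge\mu^4\approx6.854$ on $\sC$.

Hironaka and Tsang \cite{HT} and Tsang \cite{Ts}, building on McMullen \cite{McM15}, proved that $L\ge\mu^4$ when every singularity is a puncture. See also Boissy and Lanneau \cite{BL}. Puncturing the other singularities can triple $|\chi|$, so in general their results give only $L\ge\mu^{4/3}\approx1.9$. The inequality of Kojima and McShane \cite{KM} allows arbitrary singularities, but it needs a lower bound on the volume of $M$.

We use instead the Alexander polynomial $\Delta$ of $M$. Let $H=H_1(M;\Z)/\text{torsion}$, written additively, and let $c_m$ be the coefficient of $m\in H$ in $\Delta$. The \emph{support} of $\Delta$ is the set of $m$ with $c_m\ne0$, and its convex hull is the \emph{Newton polytope}. We normalize $\Delta$ so that the classes in $\sC$ take their minimum on this polytope at the vertex $0$, and so that $c_0=1$. Let $d$ be the opposite vertex.

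An edge $[0,v]$ of the polytope is \emph{reciprocal} if $c_{v-m}=\pm c_m$ for all $m$ on the edge, with a fixed sign. This holds, for instance, when the terms of $\Delta$ on the edge form a product of cyclotomic polynomials. A \emph{height} for the edge is a homomorphism $\eta\colon H\to\Z$ that vanishes on the edge and is positive on the rest of the support. Given a point $z$ of the support with $\eta(z)=k>0$, let $K$ be the subgroup of $H$ generated by the points of the support of height less than $k$. The \emph{row} of $z$ consists of the points of the support that have height $k$ and lie in $z+K$. The row is \emph{short} if
\begin{enumerate}
\item[(R1)] $z\notin K$, and
\item[(R2)] the row lies on a segment that is parallel to $[0,v]$ and strictly shorter.
\end{enumerate}
Condition (R1) is automatic at the least positive height, and (R2) is automatic for a row with one point. We say that the edge \emph{has a short row} if there is one for some choice of $\eta$.

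\begin{thm}\label{main-thm}
Suppose that some reciprocal edge $[0,v]$ has a short row. Then every primitive integral class $\xi\in\sC$ satisfies
\[
L(\xi)>6.2 .
\]
Suppose also that $\xi(z)\ge\xi(d)/2$ for some point $z$ of the row, or that $|c_z|\ge2$ at an endpoint $z$ of the row. Then
\[
L(\xi)\ge\mu^4 .
\]
\end{thm}

The second bound is sharp (Example \ref{LT-exm}). The first is within six percent of it on the logarithmic scale. When the polytope is a parallelogram, the condition on rows can be dropped. Let $\rho=1.58234\ldots$ be the root of $t^6-t^4-2t^3-t^2+1$ that is greater than $1$.

\begin{thm}\label{par-thm}
Suppose that $b_1(M)=2$, and that the Newton polygon of $\Delta$ is a parallelogram whose two edges at $0$ are reciprocal. If $\Delta$ is not the product of its restrictions to these two edges, then every primitive integral class $\xi\in\sC$ satisfies
\[
L(\xi)\ge\rho^4=6.269\ldots.
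\]
If some monodromy in $\sC$ has orientable invariant foliations, then $\Delta$ is not such a product.
\end{thm}

Since $|\chi(S_\xi)|=2g-2+s$ for a fiber of genus $g$ with $s$ punctures, the theorems give the following.

\begin{cor}
Let $\xi_i\in\sC$ be primitive classes whose fibers have genus $g_i\to\infty$ and $o(g_i)$ punctures. Then $\liminf\lambda(\xi_i)^{g_i}$ exceeds $2.489$ in the setting of Theorem \ref{main-thm}, and exceeds $2.503$ in the setting of Theorem \ref{par-thm}. It is at least $\mu^2$ if a reciprocal edge has a short row that contains $d/2$, or has an endpoint with $|c_z|\ge2$.
\end{cor}

These results do not prove the golden ratio conjecture, and they do not give an unconditional bound on $\delta_g$, because they assume something about $\Delta$. They place no restriction on the number, the orders or the periods of the singularities, and they apply to closed $M$ as well as cusped $M$. Some assumption is needed, as the Whitehead link shows (Example \ref{Wh-exm}).

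The paper has three further sections. Section \ref{prelim-section} recalls facts about Alexander polynomials and bounded holomorphic functions. In Section \ref{main-section} we attach Blaschke products to a reciprocal edge, estimate one of their Taylor coefficients from both sides, and deduce the theorems. Section \ref{discussion-section} gives examples and describes the limits of the method.

\section{Preliminaries}\label{prelim-section}

The facts in this section are known. We include short proofs of the two lemmas in the form in which we use them.

\subsection{Fibered cones}\label{cones-section}

The Alexander and Thurston norms agree on $\sC$ (McMullen \cite{McM02}). The classes in $\sC$ take their minimum on the Newton polytope at one common vertex, whose coefficient is $\pm1$ (see also Dunfield \cite{Dun}). This justifies our normalization. Together with the symmetry of $\Delta$, it gives
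\begin{equation}\label{norm-eqn}
c_{d-m}=\pm c_m,\qquad \xi(d)=|\chi(S_\xi)|,\qquad \xi(m)>0\ \text{ if }\ c_m\ne0,\ m\ne0,
\end{equation}
for every primitive $\xi\in\sC$, with a sign independent of $m$. The polynomial $\sum c_mt^{\xi(m)}$ is the characteristic polynomial of the monodromy on $H_1(S_\xi;\R)$, up to sign and a power of $t-1$.

All monodromies in $\sC$ are first return maps of one flow (Fried \cite{Fr82}). The function $1/\log\lambda$ extends to a continuous function on $\sC$ that is homogeneous of degree one and strictly concave on the fibered face (Fried \cite{Fr82}, Matsumoto \cite{Mat}; see also McMullen \cite{McM00}).

\subsection{Zeros of the Alexander polynomial}

A \emph{character} will mean a homomorphism $\psi\colon H\to S^1$. The next lemma goes back to Fried \cite{Fr86}. For braids it is the Burau estimate (see Band and Boyland \cite{BB}).

\begin{lem}\label{zero-lem}
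Let $\xi\in\sC$ be primitive, $\psi$ a character, and $0<t<1/\lambda(\xi)$. Then
\[
\sum_mc_m\psi(m)t^{\xi(m)}\ne0 .
\]
\end{lem}

\begin{proof}
Otherwise the first homology of $M$ with coefficients in $\C$ twisted by $\psi t^\xi$ is nonzero \cite{McM02}. Let $f$ be the monodromy, and let $f_\psi$ be its action on the homology of $S_\xi$ twisted by $\psi$. In degree zero, any eigenvalue of $f_\psi$ has modulus one. The Wang sequence therefore shows that $t$ or $t^{-1}$ is an eigenvalue of $f_\psi$ in degree one.

Since $\psi$ is unitary, the norm of $f_\psi^{\pm j}$ is at most a constant times the largest word length of the image under $f^{\pm j}$ of a generator of $\pi_1(S_\xi)$. These lengths have exponential growth rate $\lambda(\xi)$ \cite[Expos\'e 10]{FLP}. Hence $t^{-1}\le\lambda(\xi)$, a contradiction.
\end{proof}

\subsection{Bounded holomorphic functions}

Coefficient inequalities for bounded functions were applied to integer polynomials by Smyth \cite{Smy}, and underlie Boyd's search for small Salem numbers \cite{Boy}. We need the following inequality of F.~Wiener (see \cite{Bohr}).

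\begin{lem}\label{Wiener-lem}
If $h(w)=\sum h_jw^j$ is holomorphic on the unit disk and $|h|\le1$, then $|h_k|\le1-|h_0|^2$ for every $k\ge1$.
\end{lem}

\begin{proof}
Averaging $h(\zeta w)$ over the $k$th roots of unity $\zeta$ shows that $\sum_jh_{jk}w^j$ is also bounded by $1$. Apply the Schwarz--Pick lemma to this function at $0$.
\end{proof}

\section{Main inequalities}\label{main-section}

In Section \ref{Blaschke-section} we derive an upper bound from the absence of zeros. In Section \ref{quad-section} we prove a lower bound for the same quantity. Sections \ref{rows-section} and \ref{par-section} compare the two.

Fix a primitive class $\xi\in\sC$, a reciprocal edge $[0,v]$ that is not the whole polytope, and a height $\eta$ for it. Fix a real number $\tau>\log\lambda(\xi)$, and set
\[
\ell=\tau\xi,\qquad a=\ell(v),\qquad b=\ell(d-v).
\]
By \eqref{norm-eqn}, $a$ and $b$ are positive, and $e^{a+b}$ tends to $L(\xi)$ as $\tau$ tends to $\log\lambda(\xi)$.

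\subsection{The Blaschke products of an edge}\label{Blaschke-section}

For a character $\psi$, define
\[
\Delta_j^{\pm}(\psi)=\sum_{\eta(m)=j}c_m\psi(m)e^{\mp\ell(m)},\qquad
P_\psi^{\pm}(w)=\sum_{j\ge0}\Delta_j^{\pm}(\psi)w^j .
\]

\begin{lem}\label{disk-lem}
The polynomial $P^+_\psi$ has no zeros with $|w|\le1$. In particular, $\Delta_0^+(\psi)\ne0$.
\end{lem}

\begin{proof}
If $|w|=1$, then $\psi w^\eta$ is a character, so $P_\psi^+(w)\ne0$ by Lemma \ref{zero-lem}. This stays true as $\tau$ increases, so the number of zeros in the disk does not change. As $\tau\to\infty$, the polynomial tends to the constant $1$ by \eqref{norm-eqn}.
\end{proof}

\begin{lem}\label{upper-lem}
For every $k\ge1$ and every character $\psi$,
\begin{equation}\label{upper-eqn}
\left|\frac{\Delta_k^-(\psi)}{\Delta_0^-(\psi)}-\frac{\Delta_k^+(\psi)}{\Delta_0^+(\psi)}+N_k(\psi)\right|\le2\sinh b ,
\end{equation}
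where $N_k(\psi)$ is a fixed polynomial in the ratios $\Delta_j^{\pm}(\psi)/\Delta_0^{\pm}(\psi)$ with $0<j<k$.
\end{lem}

\begin{proof}
Take the complex conjugate of $P^+_\psi(w)$ and substitute $d-m$ for $m$. By \eqref{norm-eqn}, this gives
\[
|P_\psi^-(w)|=e^{a+b}|P_\psi^+(w)|\qquad\text{for }|w|=1 .
\]
Since the edge is reciprocal, substituting $v-m$ for $m$ gives $|\Delta_0^-(\psi)|=e^{a}|\Delta_0^+(\psi)|$ in the same way. By Lemma \ref{disk-lem}, the function
\[
B_\psi(w)=e^{-b}\,\frac{P_\psi^-(w)/\Delta_0^-(\psi)}{P_\psi^+(w)/\Delta_0^+(\psi)}
\]
is holomorphic on the closed unit disk. It has modulus one on the circle, and $B_\psi(0)=e^{-b}$. Its $k$th Taylor coefficient is $e^{-b}$ times an expression of the form displayed in \eqref{upper-eqn}. By Lemma \ref{Wiener-lem}, this coefficient has modulus at most $1-e^{-2b}$.
\end{proof}

\subsection{A quadrature estimate}\label{quad-section}

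The left side of \eqref{upper-eqn} should be large near the roots of the edge polynomial. The next lemma makes this precise without locating the roots. The measure in its proof is a Clark measure \cite{Cla}.

\begin{lem}\label{quad-lem}
Let $0<r<1$ and $s>0$. Let $A$ be a real polynomial of degree $n$ such that $A(0)=1$, $x^nA(1/x)=\epsilon A(x)$ with $\epsilon=\pm1$, and $A(x)\neq0$ for $|x|\le r$. Let $G$ be a nonzero polynomial with $G(0)=0$ and $\deg G<n$, and let $\gamma x^j$ be its lowest or its highest term. Set
\[
\Phi(u)=s^{-1}\frac{G(u/r)}{A(u/r)}-s\,\frac{G(ru)}{A(ru)} .
\]
Then for every constant $C\in\C$,
\[
\max_{|u|=1}|\Phi(u)+C|\ \ge\ |\gamma|\,\frac{sr^j+s^{-1}r^{n-j}}{1-r^n}.
\]
\end{lem}

\begin{proof}
The roots of $A$ lie in the annulus $r<|x|<1/r$, and $r^nA(u/r)=\epsilon u^n\overline{A(ru)}$ for $|u|=1$. Thus
\[
\beta(u)=\frac{r^nA(u/r)}{A(ru)}
\]
is a Blaschke product of degree $n$. On the unit circle $u\beta'/\beta=|\beta'|>0$, so the equation $\beta(u)=-1$ has $n$ distinct solutions $u_1,\dots,u_n$ there. They are the roots of
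\[
T(u)=A(ru)\bigl(1+\beta(u)\bigr)=A(ru)+r^nA(u/r).
\]
The constant coefficient of $T$ is $1+r^n$, its leading coefficient is $\epsilon(1+r^n)$, and $u_iT'(u_i)=-A(ru_i)|\beta'(u_i)|$.

Let $p(u)=p_0+\dots+p_nu^n$ be any polynomial of degree at most $n$. The residues of $p(u)\,du/(uT(u))$ on the Riemann sphere sum to zero, so
\[
\sum_{i=1}^n\frac{1}{|\beta'(u_i)|}\,\frac{p(u_i)}{A(ru_i)}=\frac{p_0-\epsilon p_n}{1+r^n}.
\]
For $p(u)=A(ru)$ the right side is $(1-r^n)/(1+r^n)$. Let $\nu$ be the probability measure on the points $u_i$ with weights proportional to $1/|\beta'(u_i)|$. We obtain
\begin{equation}\label{quad-eqn}
\int\frac{p(u)}{A(ru)}\,d\nu=\frac{p_0-\epsilon p_n}{1-r^n}.
\end{equation}

At the points $u_i$ we have $A(u/r)=-r^{-n}A(ru)$, and hence
\[
\Phi(u)=-\frac{q(u)}{A(ru)},\qquad q(u)=s\,G(ru)+s^{-1}r^nG(u/r).
\]
The polynomial $q$ involves the same powers of the variable as $G$, and its coefficient of $u^j$ is $q_j=\gamma(sr^j+s^{-1}r^{n-j})$.

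Taking $p=q$ in \eqref{quad-eqn} gives $\int\Phi\,d\nu=0$. Next take $p=u^{-j}q$ if $\gamma x^j$ is the lowest term of $G$, and $p=u^{n-j}q$ if it is the highest. In both cases one of $p_0,p_n$ equals $q_j$ and the other vanishes. Therefore $\int|\Phi|\,d\nu\ge|q_j|/(1-r^n)$, and
\[
\int|\Phi+C|^2\,d\nu=\int|\Phi|^2\,d\nu+|C|^2\ge\frac{|q_j|^2}{(1-r^n)^2}.\qedhere
\]
\end{proof}

We will apply the lemma with $r^n=e^{-a}$. If we write $sr^j=e^{-\kappa}$, the lower bound becomes
\begin{equation}\label{cosh-eqn}
|\gamma|\,\frac{\cosh(\kappa-a/2)}{\sinh(a/2)} .
\end{equation}

\subsection{Short rows}\label{rows-section}

\begin{prop}\label{row-prop}
If $z$ is an endpoint of a short row for the height $\eta$, then
\begin{equation}\label{row-eqn}
2\sinh(a/2)\sinh b\ \ge\ |c_z|\cosh\bigl(\ell(z)-a/2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $R$ be the row, $k$ its height, and $K$ the subgroup in its definition. Let $\omega$ be a character that is trivial on $K$. Replacing $\psi$ by $\psi\omega$ does not change $\Delta_j^\pm$ for $j<k$, so it does not change $N_k$.

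Make this replacement in \eqref{upper-eqn}, multiply the expression inside the absolute value by $\overline{\omega(z)}$, and average over all such $\omega$ with respect to Haar measure. The term $N_k$ disappears by (R1), and the terms of $\Delta_k^\pm$ that survive are those with $m\in R$. Hence for every $\psi$,
\begin{equation}\label{avg-eqn}
\left|\sum_{m\in R}c_m\psi(m)\left(\frac{e^{\ell(m)}}{\Delta_0^-(\psi)}-\frac{e^{-\ell(m)}}{\Delta_0^+(\psi)}\right)\right|\le2\sinh b .
\end{equation}

The vectors $v$ and $z$ are linearly independent, since $\eta(v)=0$ and $\eta(z)>0$. By (R2) we can therefore choose a rational linear function that equals $1$ at $v$ and lies strictly between $0$ and $1$ on $R$. Clearing denominators gives a homomorphism $\alpha\colon H\to\Z$ with $\alpha(v)=n$ and $0<\alpha<n$ on $R$. Set
\[
A(x)=\sum_{m\in[0,v]}c_mx^{\alpha(m)},\qquad G(x)=\sum_{m\in R}c_mx^{\alpha(m)},\qquad r=e^{-a/n}.
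\]
On the edge we have $e^{-\ell(m)}=r^{\alpha(m)}$. Since $R$ is parallel to the edge, there is a constant $s>0$ with $e^{-\ell(m)}=sr^{\alpha(m)}$ on $R$.

Take $\psi=u^{\alpha}$ with $|u|=1$. Then $\Delta_0^+(\psi)=A(ru)$ and $\Delta_0^-(\psi)=A(u/r)$. Lemma \ref{disk-lem}, applied to $\tau$ and to all larger values, shows that $A$ has no zeros with $|x|\le r$. So Lemma \ref{quad-lem} applies, and the left side of \eqref{avg-eqn} is $|\Phi(u)|$. The term $c_zx^{\alpha(z)}$ is the lowest or the highest term of $G$. The claim now follows from \eqref{cosh-eqn} with $\kappa=\ell(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By continuity, \eqref{row-eqn} also holds for $\tau=\log\lambda(\xi)$, when $e^{a+b}=L(\xi)$. Since $c_z$ is a nonzero integer,
\begin{equation}\label{basic-eqn}
\sinh(a/2)\sinh b\ge\tfrac12 .
\end{equation}
The left side increases with $b$. To prove $L(\xi)>6.2$, it is thus enough to check that
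\[
\phi(a)=\sinh(a/2)\sinh(\log6.2-a)<\tfrac12\qquad\text{for }0<a<\log6.2 .
\]
The function $\log\phi$ is concave. At $a=0.81$ we have $\phi=0.49847\ldots$, and the derivative of $\log\phi$ is $1.3013\ldots-1.3026\ldots$, which has absolute value less than $0.002$. Every point of the interval is within $1.1$ of $0.81$. The tangent line therefore gives $\phi<0.4985\,e^{0.0022}<\frac12$ on the whole interval.

For the second statement, put $c=\cosh\frac{a+b}{2}$. The inequality $L(\xi)\ge\mu^4$ is equivalent to $c\ge\frac32$. We have
\begin{equation}\label{c-eqn}
2\sinh(a/2)\sinh(b/2)=c-\cosh\tfrac{a-b}2\le c-1 .
\end{equation}
If $\xi\ge\xi(d)/2$ at a point of the row, then the same holds at an endpoint $z$, and $\ell(z)-a/2\ge b/2$. Dividing \eqref{row-eqn} by $\cosh(b/2)$ gives
\[
4\sinh(a/2)\sinh(b/2)\ge1 ,
\]
so $c\ge\frac32$ by \eqref{c-eqn}. If instead $|c_z|\ge2$ at an endpoint, then \eqref{row-eqn} and \eqref{c-eqn} give
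\[
1\le\sinh(a/2)\sinh b\le(c-1)\cosh(b/2)\le(c-1)c ,
\]
and $c\ge\mu>\frac32$.
\end{proof}

\subsection{Parallelograms}\label{par-section}

Here we cannot always average away the term $N_k$. It turns out to be constant along a suitable circle of characters, and Lemma \ref{quad-lem} allows for a constant.

\begin{proof}[Proof of Theorem \ref{par-thm}]
Let $[0,v]$ and $[0,v']$ be the two edges, so that $d=v+v'$ and $b=\ell(v')$. Choose homomorphisms $\alpha,\eta\colon H\to\Z$ with
\[
\alpha(v)=n>0,\quad\alpha(v')=0,\qquad\eta(v)=0,\quad\eta(v')=n'>0 .
\]
Then $\eta$ is a height for $[0,v]$, and $(\alpha,\eta)$ is injective. Set
\[
F(x,y)=\sum_mc_mx^{\alpha(m)}y^{\eta(m)},\qquad A(x)=F(x,0),\qquad D(y)=F(0,y).
\]
Since $F$ and $A$ are both reciprocal up to sign, the coefficient of $y^{n'}$ in $F$ is $\pm A(x)$. Setting $x=0$ shows that the sign is the leading coefficient of $D$. The same argument applies to the coefficient of $x^n$. Thus $F$ agrees with $A(x)D(y)$ on the whole boundary of the rectangle $[0,n]\times[0,n']$.

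By hypothesis $F\ne AD$. So for some $k$ with $0<k<n'$,
\[
F(x,y)\equiv A(x)D(y)+G(x)y^k\pmod{y^{k+1}},
\]
where $G$ is a nonzero integer polynomial with $G(0)=0$ and $\deg G<n$.

Put $r=e^{-a/n}$ and $r'=e^{-b/n'}$, and take $\psi=u^\alpha$ with $|u|=1$. Then
\[
P_\psi^+(w)=F(ru,r'w),\qquad P_\psi^-(w)=F(u/r,w/r').
\]
For $j<k$ the ratios $\Delta_j^\pm/\Delta_0^\pm$ do not depend on $u$. Hence \eqref{upper-eqn} says that $|\Phi(u)+C|\le2\sinh b$ for a constant $C$, where $\Phi$ is as in Lemma \ref{quad-lem} with $s=(r')^k$. As before, $A$ has no zeros with $|x|\le r$. Lemma \ref{quad-lem} and \eqref{cosh-eqn} now give \eqref{basic-eqn}. Exchanging the two edges gives $\sinh(b/2)\sinh a\ge\frac12$ as well.

Let $\tau$ tend to $\log\lambda(\xi)$ and multiply the two inequalities. The function $\log(\sinh(t/2)\sinh t)$ is concave, so $h=(a+b)/2$ satisfies $\sinh(h/2)\sinh h\ge\frac12$. The left side increases with $h$, and equality holds when $e^{h/2}=\rho$. Therefore $L(\xi)=e^{2h}\ge\rho^4$.

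Finally, suppose that the monodromy of a class $\xi_0\in\sC$ has orientable invariant foliations. The transverse orientation of the stable foliation of the flow defines a homomorphism $\pi_1(M)\to\{\pm1\}$. It is trivial on the fiber group, so it is $1$ or $(-1)^{\xi_0}$. Hence every primitive $\xi\in\sC$ congruent to $\xi_0$ modulo $2$ has orientable foliations too. For such $\xi$, the number $\lambda(\xi)$ is the largest modulus of a root of $\sum c_mt^{\xi(m)}$.

If $F=AD$, it follows that
\[
\log\lambda(\xi)=\max\bigl\{\theta/\xi(v),\ \theta'/\xi(v')\bigr\}
\]
for these classes, with constants $\theta,\theta'\ge0$. Their rays are dense in $\sC$, so $1/\log\lambda$ is piecewise linear. This contradicts the strict concavity recalled in Section \ref{cones-section}.
\end{proof}

\section{Further discussion and questions}\label{discussion-section}

\subsection{Examples}

\begin{exm}\label{LT-exm}
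The mapping torus of the braid $\sigma_1\sigma_2^{-1}$ has Alexander polynomial
\[
\Delta=1-u(1-t-t^{-1})+u^2
\]
in multiplicative notation \cite{Hir}. The edge with terms $1+ut$ is reciprocal. The central term $u$ is alone at the least positive height, so it forms a short row. Theorem \ref{main-thm} gives $L\ge\mu^4$ on the cone of the braid. The braid itself has $\lambda=\mu^2$ and $|\chi|=2$, so the bound is attained.
\end{exm}

\begin{exm}
The braids $\sigma_{g-1,g+1}$ of \cite{HK} come from fibrations of the magic manifold \cite{KT11}. Its Alexander polynomial has six terms with coefficients $\pm1$, placed at the vertices of an octahedron. Every edge at $0$ is reciprocal and has a short row with one point, so Theorem \ref{main-thm} applies.
\end{exm}

\begin{exm}\label{Wh-exm}
The Whitehead link has $\Delta=(1-x)(1-y)$, and it has a monodromy with $L\approx5.2745$ \cite{KKT}. Thus products must be excluded in Theorem \ref{par-thm}, and a reciprocal edge alone is not enough in Theorem \ref{main-thm}. All its fibers have genus one, so it does not affect the golden ratio conjecture.
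\end{exm}

\subsection{Limits of the method}

The lower bounds in Section \ref{main-section} use only the integrality of $\Delta$, its symmetry and normalization, and Lemma \ref{zero-lem}. These properties cannot give the constant $\mu^4$ in general, even for parallelograms.

\begin{exm}
In multiplicative notation, let $H$ be generated by $X,Y,Z$ with $XY=Z^3$, and let
\[
\Delta=1+Z+Z^2+Z^3-X-Y,\qquad \xi(X)=\xi(Y)=3,\quad\xi(Z)=2 .
\]
The polygon is a parallelogram with edges $1-X$ and $1-Y$, the term $Z$ forms a short row, and $\xi(d)=6$. We claim that if $\Delta$ vanishes at $\psi t^\xi$ with $0<t<1$, then $t^{-6}<6.84<\mu^4$.

Write $Z=q^2$, $X=q^3\omega$ and $Y=q^3\bar\omega$, with $|q|=t$ and $|\omega|=1$. The equation becomes
\[
U^3-2U=\omega+\bar\omega,\qquad U=q+q^{-1}.
\]
Every real root $u$ of this cubic has $|u|<1.77$. Since $t\ne1$, the root $U$ is therefore not real. Comparing coefficients gives $2\operatorname{Re}U=-u$ and $|U|^2=u^2-2$. Hence
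\[
t+t^{-1}=\tfrac12\bigl(|U-2|+|U+2|\bigr)=\tfrac12\Bigl(\sqrt{(u+1)^2+1}+\sqrt{(u-1)^2+1}\Bigr).
\]
The right side is even and convex in $u$. Its value at $u=1.77$ gives $t^{-1}<1.3777$, which proves the claim.
\end{exm}

A proof of the conjecture must therefore use more than the zeros of $\Delta$. The following weaker question concerns polynomials alone.

\begin{ques}
Let $\Delta\in\Z[H]$ satisfy $c_0=1$ and $c_{d-m}=\pm c_m$, and let $\xi$ be positive on the nonzero points of its support. Suppose that some irreducible factor of $\Delta$ is not, up to a unit, a polynomial in a single element of $H$. Must $\Delta$ vanish at a point $\psi t^\xi$ with $t^{-\xi(d)}>6.2$?
\end{ques}

When every factor of $\Delta$ is a polynomial in a single element, the Alexander polynomial may give no bound at all.

\begin{ques}
Is the Whitehead link complement the only manifold with $b_1\ge2$ that has a monodromy with $L<\mu^4$?
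\end{ques}

\end{document}
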